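# Staircase Search Algorithms for Monotone Arrays: The Exact Query Complexity in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the search for a key in a $d$-dimensional array of side $n$ whose entries increase along every coordinate. Linial and Saks determined the worst-case number of comparisons asymptotically for $d=3$. Cheng, Sun and Yin did so for $d=4$ and left $d\ge5$ open. We prove that, for every $n$ and every $d\ge 2$, this number is exactly the size of the two middle levels of the grid. The same number of queries is necessary and sufficient to identify a two-valued monotone function on the grid, which extends Hansel's theorem for the Boolean cube. The algorithm uses staircase chains, arranged so that some chain always has between one and three undetermined points until the search is complete. For $K$-valued monotone functions, we obtain the exact complexity in even dimensions and the exact leading term in odd dimensions.

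## I. Introduction

Many search tasks amount to locating an unknown boundary between a favorable region and an unfavorable one. The boundary may be very irregular, and every test of a position is costly. What makes the task tractable is that the regions are nested, so that one observation settles many positions.

In the plane, nestedness leads to a search whose cost does not depend on the shape of the boundary. Chen and Gesbert [1] used this to place a flying relay. Their trajectory alternates between two kinds of moves and never turns back, so its length is linear in the size of the area. They handle $K$ nested segments through $K-1$ virtual two-segment partitions. The discrete counterpart of such a trajectory is the classical staircase search in a sorted matrix. The goal of this paper is to search monotone arrays in every dimension without wasting a single query.

### A. Related Works

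Let $\tau(n,d)$ be the worst-case number of comparisons needed to search a monotone $d$-dimensional array of side $n$. It is classical that $\tau(n,2)=2n-1$. Linial and Saks [2] observed that the two middle levels of the grid give a lower bound, and they proved
$$\lfloor 3n^2/2\rfloor\le\tau(n,3)\le 3n^2/2+O(n\log n).$$
Cheng, Sun and Yin [3] proved $\tau(n,d)\le\frac{d}{d-1}n^{d-1}+O(n^{d-2})$ for $d\ge4$, which is asymptotically tight for $d=4$. For $d=5$ they were left with leading coefficients $115/96$ and $5/4$, and they asked for tighter bounds when $d>4$. For large $d$, the central element theorem [4] and the enumeration of antichains in [5] together give the right order of magnitude, but not the right constant. A survey is given in [6].

A parallel line of work identifies monotone functions by queries. On the Boolean cube, Hansel [7] matched the two-level lower bound of Korobkov [8], using chains on which at most two points remain undetermined. Alekseev [9] extended the method to grids by a binary search on each chain, at the price of a factor of order $\log n$. Recent work on grids [10] still takes his algorithm as its reference. Serzhantov [11], [12] gave optimal algorithms for certain classes of monotone many-valued functions. The full texts of these two notes were not available to us, so we cannot rule out an overlap with them.

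### B. Challenges and Our Contributions

A partition of the grid into symmetric chains matches the lower bound if every chain costs at most two queries. The standard partition [13] has long straight pieces, on which other chains give no help. Two issues must be addressed.

- **How can a long chain be resolved with two queries?** The other chains must settle all but three of its points.
- **How can an odd number of coordinates be handled?** A staircase uses two coordinates, so pairing the coordinates leaves one out.

For the first issue, we use chains whose steps alternate between two coordinates. For the second, we cut a square into bands that split into two branches and merge again, and we let the third coordinate alternate with the moves along the branches. The resulting chains are processed in an order that depends on the answers received. The contributions are as follows.

- We determine $\tau(n,d)$ exactly for all $n$ and all $d\ge2$. This settles the problem left in [2], [3] and removes the error terms for $d=3,4$.
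- We show that the same formula gives the query complexity of two-valued monotone functions on the grid.
- For $K$ values, we obtain an exact formula when $d$ is even and the leading term when $d$ is odd.

The lower bound, the hook construction of [13], and the scheme of finishing one chain at a time [7], [9] are known. The new work lies in the chain partitions and their analysis.

Section II states the model, and Section III develops the algorithm. Section IV establishes its optimality. Section V gives numerical values, and Section VI concludes.

## II. System Model

### A. The Grid

Let $[n]=\{0,\dots,n-1\}$, and order $P=[n]^d$ coordinatewise. The *rank* $|p|$ of a point is the sum of its coordinates. Put
$$R=d(n-1),\qquad m=\lfloor R/2\rfloor,$$
and let $N_r$ be the number of points of rank $r$, with $N_r=0$ outside $[0,R]$.

A *chain* is a sequence of points in which each step increases one coordinate by one. For a chain $C$, let $r^-(C)$ and $r^+(C)$ be its first and last ranks, and put $\sigma(C)=r^-(C)+r^+(C)$. A chain in a box is *symmetric* if $\sigma(C)$ equals the largest rank in that box. A chain with $\ell$ points is identified with $[\ell]$ when convenient.

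A set $U$ is *convex* if $p\le w\le q$ and $p,q\in U$ imply $w\in U$. A convex set meets each chain in consecutive points, and it stays convex when restricted to a subposet.

### B. Query Model: Nested Segments

The grid is divided into $K$ unknown segments, some of which may be empty. They are described by an order-preserving function $f:P\to\{1,\dots,K\}$, so the sets $\{f\le k\}$ are nested down-sets. A query at $p$ returns the label $f(p)$. Only queries are counted.

### C. Problem Formulation and Application Examples

Let $T_K(n,d)$ be the least worst-case number of adaptive queries that identifies $f$. Two applications follow.

*1) Searching a monotone array.* An array $A:P\to\mathbb R$ is order-preserving, and a key $\theta$ is given. A comparison tells whether $A(p)$ is less than, equal to, or greater than $\theta$. The task is to decide whether $\theta$ occurs in $A$. Its worst-case complexity is $\tau(n,d)$.

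*2) Optimization over nested segments.* Suppose that a setting $p$ of $d$ design parameters has a known cost $F_k(p)$ when $f(p)=k$, in the spirit of [1]. After $T_K(n,d)$ queries, the global minimum is known, whatever the functions $F_k$ are.

## III. Algorithm Designs

We first recall the lower bound and reduce the problem to the design of a chain partition. We then design the partition.

### A. A Property of Every Search

Define
$$W_K=\{m-K+2,\dots,m+K-1\},\qquad M_K=\sum_{r\in W_K}N_r .$$
In particular, $W_2=\{m,m+1\}$ and $M_2=N_m+N_{m+1}$.

**Proposition 1** (cf. [2], [8]). *We have $T_K(n,d)\ge M_K$ and $\tau(n,d)\ge M_2$. Both bounds also hold for randomized algorithms that never err.*

*Proof.* Let $f(p)$ be one plus the number of $k\in\{1,\dots,K-1\}$ with $|p|>m-K+2k$. For each such $k$, the label of any single point of rank $m-K+2k$ can be raised by one without violating monotonicity. Likewise, the label of any single point of rank $m-K+2k+1$ can be lowered by one. Hence all points with rank in $W_K$ must be queried.

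For arrays, take $A(p)=|p|$ and $\theta=m+\frac12$. Any single entry of rank $m$ or $m+1$ can be replaced by $\theta$, so all these entries must be compared. ∎

### B. Chain Representation

**Definition 1.** A partition into chains is *peelable* if every nonempty convex set meets some chain in one, two or three points.

**Algorithm 1: Staircase Peeling**

The input is a peelable partition $\mathcal C$ of $P$. For $k=1,\dots,K-1$, do the following.

1. Maintain the set $U_k$ of *undetermined* points. A point $p$ is undetermined unless some queried point $q$ satisfies either $p\le q$ and $f(q)\le k$, or $p\ge q$ and $f(q)>k$.
2. While $U_k\neq\emptyset$, choose $C\in\mathcal C$ with $1\le|C\cap U_k|\le3$.
   - a) Query the middle point of $C\cap U_k$, or either point if there are two.
   - b) If a point of $C$ remains in $U_k$, query it.

The $k$th pass treats $\{f\le k\}$ and $\{f>k\}$ as a virtual two-segment partition, as in [1].

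**Proposition 2.** *Algorithm 1 identifies $f$ with at most $\sum_{C\in\mathcal C}\min\{|C|,2K-2\}$ queries.*

*Proof.* The complement of $U_k$ is the union of a down-set and an up-set. Thus $U_k$ is convex, and a suitable chain exists. Step 2a leaves at most one undetermined point on that chain, and Step 2b leaves none. Each chain therefore receives at most two queries per pass, and no point is ever queried twice. The $k$th pass determines $\{f\le k\}$. ∎

Call a chain *centered* if its interval of ranks contains $W_2$ or is contained in $W_2$. A centered chain has exactly $\min\{|C|,2\}$ points with rank in $W_2$. So it suffices to find a peelable partition into centered chains.

Two integer intervals whose endpoint sums differ by at most one are nested. Hence
$$\sigma(C)\in\{2m,\,2m+1,\,2m+2\}\ \Longrightarrow\ C\text{ is centered}.\tag{1}$$

We also use a stronger property than peelability. It is Hansel's property with four points in place of three.

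**Definition 2.** A partition into chains is *screened* if its chains can be ordered as follows. Whenever $p_0<p_1<p_2<p_3$ are consecutive points of a chain, some point $w$ of an earlier chain satisfies $p_0<w<p_3$.

A screened partition is peelable, because the first chain that meets a convex set meets it in at most three points. More generally, define a *$D$-run* in $X\times D$ to be four points with the same $X$-coordinate that are consecutive along the chain $D$. Definition 2 and convexity give the following fact.

> **(S)** Let $Q$ have a screened partition, and let $U\subseteq X\times Q$ be nonempty and convex. If $D$ is the first chain for which $U$ meets $X\times D$, then $U\cap(X\times D)$ has no $D$-run.

Finally, let $p,\ p+e,\ p+e+e'$ be consecutive points of a chain, where the steps $e$ and $e'$ differ. They form a *corner* at $p+e$, and the *mirror* of this corner is $p+e'$. A convex set that contains the three points also contains the mirror.

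### C. Chain Design for $d=2$

We treat the rectangle $[\ell]\times[n]$ with $g=\ell-n\ge0$ and coordinates $(u,x)$. From a point of $\mathbb Z^2$ of rank $r$, take an $x$-step if
$$r\in\{n-2,n-4,\dots\}\cup\{n+g,n+g+2,\dots\},$$
and take a $u$-step otherwise. This rule partitions $\mathbb Z^2$ into paths, which are translates of each other by multiples of $(-1,1)$.

For $i\in[n]$, the *staircase* $G_i$ is the part inside the rectangle of the path through $(n-1-i,i)$. For a square, its steps alternate throughout.

### D. Chain Design for Even $d$

For chains $C=(p_0,\dots,p_{L-1})$ and $D=(q_0,\dots,q_{\ell-1})$, the *hooks* [13] of $C\times D$ are
$$H_t=\big((p_0,q_t),\dots,(p_{L-1-t},q_t),\dots,(p_{L-1-t},q_{\ell-1})\big),\qquad 0\le t<\min\{L,\ell\}.$$
They partition $C\times D$, with $(p_i,q_s)\in H_{\min\{s,\,L-1-i\}}$, and
$$r^-(H_t)=r^-(C)+r^-(D)+t,\qquad r^+(H_t)=r^+(C)+r^+(D)-t.\tag{2}$$
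In particular, $\sigma(H_t)=\sigma(C)+\sigma(D)$.

For even $d$, write $P$ as a product of $d/2$ squares. Partition each square into staircases, and multiply these partitions one at a time by taking hooks.

### E. Chain Design for $d=3$

Let $n\ge2$, $h=\lfloor n/2\rfloor$ and $\nu=2n-1-2h$. Thus $\nu=n$ for odd $n$, and $\nu=n-1$ for even $n$.

*1) Bands in the square.* We assign letters $0,\dots,h$ to the points $(y,z)\in[n]^2$. For $0\le\rho\le n-1$, read *level* $\rho$ from left to right as $(0,\rho),(1,\rho-1),\dots,(\rho,0)$, so that its letters form a word. Level $0$ has the word $0$. The word of level $\rho$ is obtained from that of level $\rho-1$ by one change:

- If $\rho\le h$, attach the letter $\rho$, on the left if $\rho$ is even and on the right if $\rho$ is odd.
- If $\rho>h$, double the letter $2h-\rho$.

Extend the assignment to the upper half by the reflection $(y,z)\mapsto(n-1-z,\,n-1-y)$, which fixes level $n-1$ pointwise and reverses the order. The *band* $B_j$ is the set of points with letter $j$.

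For $n=5$, the words are $0,\ 01,\ 201,\ 2011,\ 20011$. With $y$ increasing to the right and $z$ upward, the square is
$$\begin{matrix}2&2&2&0&0\\2&0&0&0&1\\2&0&0&1&1\\0&0&1&1&1\\0&1&1&1&1\end{matrix}$$

From one level to the next, a letter to the left of the change makes a $z$-step, and a letter to the right makes a $y$-step. A doubled letter makes both. The band $B_j$ occupies levels $j,\dots,2n-2-j$. With
$$\alpha=2(h-j),\qquad b=\nu-\alpha,$$
it therefore has one of three shapes.

- **Ordinary band** ($j<h$, and $j\ge1$ if $n$ is even). It consists of a lower *stem* $a_1<\dots<a_\alpha$, two *branches* $c^\varepsilon_1<\dots<c^\varepsilon_b$ for $\varepsilon=0,1$, and an upper stem $a'_1<\dots<a'_\alpha$. Each branch joins $a_\alpha$ to $a'_1$ by unit steps, and $c_i^\varepsilon$ has level $j+\alpha+i-1$.
- **Outer band** ($j=h$). It is a single chain. We regard it as the branch $c^0$, with $b=\nu$ and no stems.
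- **Exceptional band** ($j=0$ and $n$ even). It is a single chain through all levels.

*2) Chains in the cube.* For the exceptional band, take the chains $B_0\times\{x\}$ with $x\in[n]$.

For any other band, let $-b\le s\le n-1$, with $s$ even if $j=h$, and write $c=c^{\,s\bmod 2}$. The chain $\Gamma_s$ consists of those points of the list
$$\begin{aligned}&(a_1,s),\dots,(a_\alpha,s),\\&(c_1,s),(c_1,s+1),\ (c_2,s+1),(c_2,s+2),\ \dots,\ (c_b,s+b-1),(c_b,s+b),\\&(a'_1,s+b),\dots,(a'_\alpha,s+b)\end{aligned}\tag{3}$$
whose last coordinate lies in $[n]$.

These chains partition $B_j\times[n]$. Indeed, $(a_i,x)\in\Gamma_x$ and $(a'_i,x)\in\Gamma_{x-b}$. The point $(c_i^\varepsilon,x)$ lies on $\Gamma_s$ for the unique $s\in\{x-i,\,x-i+1\}$ of parity $\varepsilon$.

### F. Chain Design for Arbitrary Odd $d$

Write $P=[n]^3\times Q$ with $Q=[n]^{d-3}$. Partition $Q$ as in Section III-D, taking $Q$ to be a single point if $d=3$. For each chain $D$ of $Q$, partition $[n]^3\times D$ as follows.

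- **If $|D|<n$**, take the hooks of $C\times D$ for all chains $C$ of Section III-E.
- **If $|D|\ge n$**, regroup the factors as $(D\times[n])\times[n]^2$. Take the hooks of $G\times E$ for all staircases $G$ of $D\times[n]$ and all staircases $E$ of $[n]^2$.

## IV. Exact Optimality and Query Count

### A. Exact Optimality

The main result is the following.

**Theorem 1 (Exact Complexity).** *For every $n\ge1$ and $d\ge2$,*
$$\tau(n,d)=T_2(n,d)=N_m+N_{m+1}.$$

Thus the lower bound of Proposition 1 is attained however irregular the boundary is. The theorem rests on four intermediate results.

**Proposition 3 (Staircases).** *The staircases partition $[\ell]\times[n]$ into symmetric chains. If $\ell=n$, the partition is screened. For every $\ell\ge n$, each nonempty convex set with no run in the $u$-direction meets some staircase in one, two or three points.*

*Proof.* See Appendix A. ∎

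**Proposition 4 (Hooks).**

*(a) Taking hooks of all pairs of chains from two screened partitions gives a screened partition of the product.*

*(b) Let $U\subseteq C\times D$ be nonempty and convex, with no $D$-run. Suppose that the highest fiber $C\times\{q\}$ meeting $U$ contains at most three points of $U$. Then some hook meets $U$ in one, two or three points.*

*Proof.* See Appendix B. ∎

By these two propositions and (2), the partition for even $d$ is screened and symmetric. The cube requires a separate argument, in which the chain to be processed depends on both ends of the undetermined set.

**Proposition 5 (Cube).** *The partition of $[n]^3$ in Section III-E is peelable. Each of its chains $C$ satisfies at least one of the following:*

*(i) $|\sigma(C)-3(n-1)|\le n-\nu$;*

*(ii) $r^-(C)\le n-1$ and $r^+(C)\ge2n-2$.*

*Proof.* See Appendix C. ∎

**Proposition 6 (Odd Dimensions).** *For odd $d\ge3$ and $n\ge2$, the partition in Section III-F is peelable, and all its chains are centered.*

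*Proof.* See Appendix D. ∎

*Proof of Theorem 1.* The case $n=1$ is trivial, and Proposition 1 gives the lower bounds. For $n\ge2$, the grid has a peelable partition into centered chains. This follows from Propositions 3 and 4 and from (1) when $d$ is even, and from Proposition 6 when $d$ is odd. Proposition 2 then gives
$$T_2(n,d)\le\sum_C\min\{|C|,2\}=N_m+N_{m+1}.$$

To search an array, run Algorithm 1 with $f(p)=1$ for $A(p)\le\theta$ and $f(p)=2$ otherwise. Stop if a comparison shows equality. If none does, then at termination every entry is either at most an entry smaller than $\theta$, or at least an entry larger than $\theta$. So $\theta$ is absent. ∎

### B. Query Count for Arbitrary $K$

Inclusion–exclusion gives
$$N_r=\sum_{0\le i\le r/n}(-1)^i\binom di\binom{r-in+d-1}{d-1}.$$
For fixed $d\ge2$ and $r=R/2+O(1)$, it follows that $N_r=\kappa_d\,n^{d-1}+O(n^{d-2})$, where
$$\kappa_d=\frac1{(d-1)!}\sum_{0\le i<d/2}(-1)^i\binom di\Big(\frac d2-i\Big)^{d-1}.\tag{4}$$

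**Theorem 2 (Arbitrary $K$).** *Let $K\ge2$. If $d\ge2$ is even, then $T_K(n,d)=M_K$. If $d\ge3$ is odd, then $M_K\le T_K(n,d)\le(K-1)M_2$. Hence, for all fixed $K,d\ge2$,*
$$T_K(n,d)=2(K-1)\kappa_d\,n^{d-1}+O(n^{d-2}).$$

*Proof.* The lower bound is Proposition 1.

For even $d$, every chain has $\sigma(C)=2m$, while the endpoints of $W_K$ sum to $2m+1$. The two rank intervals are therefore nested, and $C$ has exactly $\min\{|C|,2K-2\}$ points with rank in $W_K$. Proposition 2 gives $T_K\le M_K$.

For odd $d$, apply Proposition 2 with the inequality $\min\{|C|,2K-2\}\le(K-1)\min\{|C|,2\}$. ∎

## V. Numerical Results

All values in this section are computed from the formulas above. Theorem 1 gives
$$\tau(n,3)=\Big\lfloor\frac{3n^2}2\Big\rfloor,\qquad \tau(n,4)=\frac{4n^3-n}3,\qquad \tau(n,5)=\frac{115}{96}n^4+O(n^3).$$
The last expression is the one for which no algorithm was found in [3]. The table compares the coefficients of $n^{d-1}$.

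| $d$ | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|
| Upper bound in [2], [3] | 1.500 | 1.333 | 1.250 | 1.200 | 1.167 | 1.143 |
| True value $2\kappa_d$ | 1.500 | 1.333 | 1.198 | 1.100 | 1.022 | 0.959 |

As an illustration of the cube construction, take $n=5$. The three bands give chains with the following numbers of points.

| Band | $(\alpha,b)$ | Chain sizes, by increasing $s$ |
|---|---|---|
| $B_0$ | $(4,1)$ | 5, 10, 10, 10, 10, 5 |
| $B_1$ | $(2,3)$ | 3, 5, 7, 10, 10, 7, 5, 3 |
| $B_2$ | $(0,5)$ | 3, 7, 9, 5, 1 |

These 19 chains cover all 125 points, and one of them is a single point. Algorithm 1 therefore uses at most $37=\lfloor 3\cdot25/2\rfloor$ queries.

## VI. Conclusion

This paper determined the exact number of comparisons needed to search a monotone array of side $n$ in any dimension $d\ge2$. It equals the size of the two middle levels, and it is also the number of queries needed to identify a two-valued monotone function. The algorithm resolves each of its chains with at most two queries. For $K\ge3$ values and odd $d$, only the leading term was determined, and whether $T_K(n,d)=M_K$ in that case remains open.

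## Appendix A: Proof of Proposition 3

*Partition and symmetry.* The staircase $G_i$ contains the horizontal piece from $(n-1-i,i)$ to $(n-1-i+g,i)$, whose ranks are $n-1,\dots,n-1+g$.

Going backward from this piece, the steps are $x,u,x,\dots$, and there is room for $i$ steps in $x$ and $n-1-i$ steps in $u$. Going forward, the steps are $u,x,u,\dots$, and there is room for $i$ steps in $u$ and $n-1-i$ steps in $x$. So $G_i$ extends in each direction by
$$v_i=\min\{2i,\ 2(n-1-i)+1\}$$
steps. Hence $\sigma(G_i)=2n-2+g=\ell+n-2$, and $G_i$ is symmetric.

The numbers $v_i$ take each value $0,\dots,n-1$ exactly once. The staircases are disjoint and have $n(g+1)+n(n-1)=n\ell$ points in total, so they cover the rectangle.

*Mirrors.* Consecutive paths differ by the translation $(-1,1)$. Thus a corner of $G_i$ with steps $u,x$ has its mirror on $G_{i+1}$, and a corner with steps $x,u$ has its mirror on $G_{i-1}$.

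If $g=0$, any three consecutive steps contain the pattern $u,x$. The order $G_{n-1},\dots,G_0$ then shows that the partition is screened.

*The last assertion.* Let $U$ be as stated, and suppose that every staircase meeting $U$ meets it in at least four points.

Consider the staircase of largest index that meets $U$. Its part in $U$ has no corner with steps $u,x$. Two $x$-steps are never consecutive, and $u,u,u$ is excluded by hypothesis. This part therefore contains the steps $x,u,u$. That pattern occurs only when $g\ge1$ and the $x$-step starts at rank $n-2$.

Consequently, there is a least $i$ such that $U\cap G_i$ has a point of rank at most $n-2$. The first four points of $U\cap G_i$ contain a corner with steps $x,u$ whose middle point has rank at most $n-1$. Its mirror $q$ has the same rank and lies in $U\cap G_{i-1}$. By the choice of $i$, the point $q$ has rank exactly $n-1$ and is the first point of $U\cap G_{i-1}$.

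Since $g\ge1$, the next two points of $G_{i-1}$ are $q+(1,0)$ and $q+(2,0)$, and both lie in $U$. The first point of the corner is $q-(1,0)$, which also lies in $U$. These three points and $q$ form a run in the $u$-direction, a contradiction. ∎

## Appendix B: Proof of Proposition 4

The hook $H_t$ changes from $C$-steps to $D$-steps at most once. If it does, the mirror $(p_{L-2-t},q_{t+1})$ of that corner lies on $H_{t+1}$.

*(a)* Order the hooks first by $C$, then by $D$, and then by decreasing $t$. Consider four consecutive points of a hook.

- If they contain both kinds of steps, the mirror above is the required point.
- If they lie in $C\times\{q\}$, the first partition supplies a point $w$ on a chain earlier than $C$. Then $(w,q)$ lies between them on an earlier hook.
- If they lie in $\{p\}\times D$, the second partition supplies a point $(p,w)$ in the same way.

*(b)* Let $C\times\{q_w\}$ be the highest fiber meeting $U$, and let $t$ be the largest index for which $H_t$ meets $U$. Suppose that four consecutive points of $H_t$ lie in $U$.

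By the choice of $t$, they do not contain both kinds of steps. They also do not form a $D$-run. So they are $(p_i,q_t),\dots,(p_{i+3},q_t)$, with $i+3\le L-1-t$. The highest fiber has at most three points of $U$, so $t<w$.

Take any $(p_k,q_w)\in U$. It lies on the hook of index $\min\{w,L-1-k\}$, which is at most $t$. Hence $k\ge L-1-t\ge i+3$. The four points $(p_i,q_w),\dots,(p_{i+3},q_w)$ now lie between $(p_i,q_t)$ and $(p_k,q_w)$. They belong to $U$, a contradiction. ∎

## Appendix C: Proof of Proposition 5

### A. Preliminary Properties of the Bands

**Lemma 1.** *Let $B_j$ be an ordinary band. Let $p$ be a stem point whose level is congruent to $j$ modulo 2 and which is not the least or greatest point of $B_j$. Then $p$ has a predecessor and a successor in its stem. These three points form a corner whose mirror has a letter greater than $j$.*

*In the exceptional band, every point other than the two ends is a corner, and its mirror has a positive letter.*

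*Proof.* By induction, each word consists of even letters in nonincreasing order, followed by odd letters in nondecreasing order.

Let $j<\rho\le2h-j-1$. The change that creates level $\rho$ involves the letter $\rho$ or the letter $2h-\rho$. This letter exceeds $j$ and has the parity of $\rho$. The change is therefore to the left of $j$ when $\rho$ is even, and to the right when $\rho$ is odd. So the band enters level $\rho$ by a $y$-step when $\rho$ is even, and by a $z$-step when $\rho$ is odd.

Let $p$ be in the lower stem. That stem ends at level $2h-j-1\not\equiv j\pmod 2$, so both neighbors of $p$ are in the stem.

If $j$ is even, $p$ is entered by a $y$-step and left by a $z$-step. The mirror is then the left neighbor of $p$ in its word. The letter $j$ occurs only once in that word, so this neighbor carries a larger even letter. If $j$ is odd, the mirror is the right neighbor, which carries a larger odd letter. The reflection preserves letters and the parity of levels, which gives the claim for the upper stem.

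For the exceptional band, $2h-j-1=n-1$, so the steps alternate up to the middle level. The reflection exchanges $y$-steps and $z$-steps, so they alternate throughout. The band has one point on each level, so every mirror lies in another band. ∎

In the list (3), call $(c_i,s+i-1)$ an *entry point* and $(c_i,s+i)$ an *exit point*. Each of them is a corner whenever it has two neighbors on $\Gamma_s$. The mirrors are as follows.

| Point of $\Gamma_s$ | Mirror | Chain of the mirror |
|---|---|---|
| Entry, $i=1$ | $(a_\alpha,\ s+1)$ | $\Gamma_{s+1}$ |
| Entry, $i>1$ | $(c_{i-1},\ s+i)$ | $\Gamma_{s+2}$ |
| Exit, $i<b$ | $(c_{i+1},\ s+i-1)$ | $\Gamma_{s-2}$ |
| Exit, $i=b$ | $(a'_1,\ s+b-1)$ | $\Gamma_{s-1}$ |

Thus entry points have mirrors on chains of larger index, and exit points have mirrors on chains of smaller index.

### B. Peelability

Let $U\subseteq[n]^3$ be nonempty and convex, and let $j$ be the largest letter for which $U$ meets $B_j\times[n]$. Suppose that every chain of this band that meets $U$ meets it in at least four points.

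If the band is exceptional, Lemma 1 puts a mirror with a larger letter in $U$, a contradiction.

Otherwise, take four consecutive points $p_0,p_1,p_2,p_3\in U$ on a chain $\Gamma_s$ of the band. The points $p_1$ and $p_2$ cannot both be over a stem. If they were, one of them would be over a level congruent to $j$ modulo 2, and Lemma 1 would again put a point with a larger letter in $U$. By (3), the pair $(p_1,p_2)$ therefore has one of the forms
$$\big((a_\alpha,s),\ \text{entry}\big),\qquad(\text{entry},\ \text{exit}),\qquad(\text{exit},\ \text{entry}),\qquad\big(\text{exit},\ (a'_1,s+b)\big).$$

Let $s^+$ and $s^-$ be the largest and smallest indices of chains of the band that meet $U$.

On $\Gamma_{s^+}$, neither $p_1$ nor $p_2$ is an entry point, since its mirror would lie in $U$ on a chain of larger index. Only the last form remains. For the outer band, which has no stems, this is already a contradiction. For an ordinary band, it gives
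$$(a'_1,\ s^++b)\in U.$$
On $\Gamma_{s^-}$, neither $p_1$ nor $p_2$ is an exit point. Only the first form remains, and it gives
$$(a_\alpha,\ s^-)\in U.$$
The point $(a_\alpha,\ s^++b)$ lies between these two points, so it is in $U$. It belongs to $\Gamma_{s^++b}$ with $b\ge1$, which contradicts the choice of $s^+$. Hence the partition is peelable.

### C. Ranks

In the exceptional band, $B_0\times\{x\}$ has ranks $x,\dots,x+2n-2$, so (ii) holds.

For the other bands, $b=2j+1$ when $n$ is odd, and $b=2j-1$ with $j\ge1$ when $n$ is even. In particular, $\max\{1,j\}\le b\le n$. There are three ranges of $s$.

*Case $-b\le s\le-1$.* The chain starts at $(c_{-s},0)$, of rank $j+\alpha-s-1$. It ends over the greatest point of the band, at rank $2n-2-j+s+b$. Hence
$$\sigma(\Gamma_s)=2n-3+\alpha+b=3(n-1)-(n-\nu),$$
and (i) holds.

*Case $0\le s\le n-1-b$.* The whole list (3) lies in the cube. Therefore $r^-=j+s\le n-1$ and $r^+=2n-2-j+s+b\ge2n-2$, so (ii) holds.

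*Case $n-b\le s\le n-1$.* The chain starts at rank $j+s$. It ends at $(c_{n-s},n-1)$, of rank $j+\alpha+2n-2-s$. Hence
$$\sigma(\Gamma_s)=2h+2n-2=3(n-1)+(n-\nu),$$
and (i) holds. ∎

## Appendix D: Proof of Proposition 6

The partition of $Q$ is screened and symmetric. The largest rank $R'=(d-3)(n-1)$ of $Q$ is even, and $R=R'+3(n-1)$.

### A. Peelability

Let $U\subseteq P$ be nonempty and convex. By (S), there is a chain $D$ of $Q$ such that $U'=U\cap([n]^3\times D)$ is nonempty and convex and has no $D$-run.

Suppose first that $|D|<n$. The highest nonempty fiber of $U'$ along $D$ is a convex subset of $[n]^3$. By Proposition 5, some chain $C$ of the cube meets this fiber in one, two or three points. Proposition 4(b), applied to $U'\cap(C\times D)$, gives the required hook.

Suppose next that $|D|\ge n$. Apply (S) to $U'\subseteq(D\times[n])\times[n]^2$. This gives a staircase $E$ of the square such that
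$$U''=U'\cap\big((D\times[n])\times E\big)$$
is nonempty and convex and has no $E$-run. The highest nonempty fiber of $U''$ along $E$ is a convex subset of $D\times[n]$ with no $D$-run. By Proposition 3, some staircase $G$ meets this fiber in one, two or three points. Proposition 4(b), applied to $U''\cap(G\times E)$, gives the required hook.

### B. Centering

If $|D|\ge n$, every hook $H$ of $G\times E$ has $\sigma(H)=R'+(n-1)+2(n-1)=R$. It is centered by (1).

Now let $|D|\le n-1$, and let $H_t$ be a hook of $C\times D$.

Suppose that $C$ satisfies (i) of Proposition 5. For odd $n$, this gives $\sigma(H_t)=R=2m$. For even $n$, we have $R=2m+1$ and $|\sigma(H_t)-R|\le1$. In both cases, (1) applies.

Suppose that $C$ satisfies (ii). Since $D$ is symmetric and $t\le|D|-1$,
$$r^-(D)+t\le r^+(D)\le\frac{R'+n-2}2,\qquad r^+(D)-t\ge r^-(D)\ge\frac{R'-n+2}2.$$
By (2),
$$r^-(H_t)\le n-1+\frac{R'+n-2}2=\frac{R-1}2,\qquad r^+(H_t)\ge2n-2+\frac{R'-n+2}2=\frac{R+1}2.$$
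Ranks are integers, so $r^-(H_t)\le m$ and $r^+(H_t)\ge m+1$. Thus $H_t$ is centered. ∎
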